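\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\CC}{\mathbf C}
\newcommand{\PP}{\mathbf P}
\newcommand{\MM}{\mathcal M}
\newcommand{\DD}{\mathcal D}
\newcommand{\tr}{\,{}^t}
\newcommand{\eps}{\varepsilon}
\newcommand{\per}{\operatorname{per}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Theta inversion for triple coverings]
{A short proof of the theta inversion of the period map for triple coverings of $\PP^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Matsumoto and Terasoma described by theta functions the image and the inverse of a period map for triple coverings of $\PP^2$ branched along six lines with two triple points. We give a short proof of their theorem. The relative homology of the K3 surface is identified with that of a curve of genus two by Poincar\'e duality on the curve. The equation of the image and the inversion formulas then follow from the symmetries of the theta divisor. We also determine which points of the theta hypersurface fail to be periods.
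\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Introduction}
The periods of a cyclic covering of the plane branched along lines are hypergeometric functions of the lines. We consider the line at infinity and the five lines
$$p=0,\quad p=1,\quad q=0,\quad q=1,\quad x_1p+x_2q=1,$$
where $(x_1,x_2)$ belongs to
$$\MM=\{(x_1,x_2)\in\CC^2\mid x_1x_2(1-x_1)(1-x_2)(1-x_1-x_2)\ne0\}.$$
For triple coverings, the hypergeometric system is a reducible Appell system $F_2$. Matsumoto, Sasaki, Terasoma and Yoshida \cite{MSTY} interpreted the Schwarz map of such a system as the Abel--Jacobi map of a family of curves $C$ of genus two.

The minimal model of the triple covering is a K3 surface $X$. It has an automorphism $\rho$ of order three, and an elliptic curve $E_2$ over one of the two triple points of the configuration. From the mixed Hodge structure on $H_2(X,E_2)$, Matsumoto and Terasoma \cite{MT} constructed a period map
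$$\per:\MM_{mk}\to\DD=\mathbf B\times\CC^2,\qquad \mathbf B=\{\eta\in\CC\mid\Re\eta>0\},$$
on the space of marked configurations. It is equivariant for an arithmetic group $G(1-\rho)$; the definitions are recalled in \S\ref{sec:per}. They embed $\DD$ in the product of the Siegel upper half space and $\CC^2$ by $\jmath(\eta,z_1,z_2)=(\tau,\zeta)$, where $\omega=e^{2\pi i/3}$ and
\begin{equation}\label{eq:j}
\begin{split}
\tau&=\tau(\eta)=\frac12\begin{pmatrix}\sqrt{-3}\,\eta^{-1}&-1\\-1&\sqrt{-3}\,\eta\end{pmatrix},\\
\zeta&=\frac12\left(\Big(\frac{z_1}{1-\omega}-\frac{z_2}{1-\omega^2}\Big)\eta^{-1},\
\frac{z_1}{1-\omega}+\frac{z_2}{1-\omega^2}\right).
\end{split}
\end{equation}
Their main result \cite[Theorems 7.2 and 7.6]{MT} describes the image of $\per$ as the hypersurface
$$V=\{(\eta,z)\in\DD\mid\vartheta_{(-2,-1,1,2)/3}(\tau,\zeta)=0\},$$
and expresses $x_1$ and $x_2$ as cubes of theta quotients. This identifies $\MM$ with the quotient of the image by $G(1-\rho)$.

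We prove this result in Theorems \ref{th:image} and \ref{th:inverse}, without using any statement of \cite{MT} or \cite{MSTY}. One adjustment to the statement is necessary. Some points of $V$, such as those with $z=0$, are not periods of any point of $\MM$. The image is a dense open subset $V^\circ$ of $V$, which we determine exactly. The equation and the inversion formulas are unchanged.

After preparations on $X$ and $C$ in \S\ref{sec:cov} and \S\ref{sec:curve}, the proof is simpler than the original at three points.

In \S\ref{sec:hom} we identify the non-invariant part of $H_2(X,E_2)$ with a relative homology group of $C$ over $\ZZ$. One intersection formula and Poincar\'e duality on $C$ suffice. They replace the Mordell--Weil group, the discriminant computations and the resolution of a quotient surface used in \cite{MT}.

In \S\ref{sec:theta} we locate $C$ in its Jacobian from the invariance of the theta divisor under $\rho$ and $-1$. This replaces the transformation formula for theta functions and the table of vanishing orders modulo three.

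Finally, the involution that exchanges $x_1$ and $x_2$ comes from a sign change in the theta series. We never compute its action on cycles. Neither real parameters nor analytic continuation are needed.

Much of the setting is taken from earlier work. The separation of variables in \S\ref{sub:prod} is from \cite{MSTY} and \cite{MT}. From \cite{MT} we also take the use of product chains, the normal form of the homology basis, and the last step of comparing two functions with the same divisor. The relation between the Hodge structures of $X$ and $C$ is a half twist in the sense of van Geemen \cite{G}; see \cite{DGK} for other K3 surfaces. Theta characteristics invariant under an automorphism are a classical subject \cite{A}. The Riemann divisor of a class of cyclic curves that contains $C$ was found by direct calculation in \cite[\S3]{EG}, and it agrees with Lemma \ref{lem:position}. Related inversion formulas, in terms of cubic theta functions, are due to Schultz \cite{S}.

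\subsection{Notations}
\begin{enumerate}
\item Vectors are rows, $e_1=(1,0)$, $e_2=(0,1)$, and
$U=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$,
$D=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$.
\item The ring $\ZZ[\rho]$ is defined by $\rho^2+\rho+1=0$. We put $\bar\rho=\rho^2$ and $\Re x=(x+\bar x)/2$. We have $\ZZ[\rho]/(1-\rho)=\mathbf F_3$, and the units congruent to $1$ modulo $1-\rho$ are the powers of $\rho$.
\item If $\rho$ acts with order three on an abelian group $M$, then $M^\rho$ is the invariant part and $M_\rho=M/M^\rho$. The latter is a $\ZZ[\rho]$-module, and $1-\rho$ embeds it in $M$. Eigenspaces of $\rho^*$ on complex cohomology are indicated by $(\omega)$ and $(\bar\omega)$.
\item Homology has integer coefficients unless stated otherwise. A dot denotes the intersection number for the complex orientation.
\end{enumerate}

\section{The triple covering and its monodromy curve}\label{sec:cov}

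\subsection{The K3 surface}
For $(x_1,x_2)\in\MM$, consider the triple covering of $\PP^1\times\PP^1$ given by
\begin{equation}\label{eq:X}
y^3=p(1-p)q(1-q)(1-x_1p-x_2q),\qquad \rho:y\mapsto\omega y.
\end{equation}
The fibre coordinate in \cite{MT} is $y^{-2}$. The branch curve has bidegree $(3,3)$. Its singularities are eight nodes, lying over $p=0,1,1/x_1,(1-x_2)/x_1$. Thus the covering has eight $A_2$ points, trivial canonical class and $H^1(\mathcal O)=0$. Its minimal resolution $X$ is a K3 surface.

Let $E_2\subset X$ be the fibre over $p=\infty$. Let $L_0,L_1$ be the proper transforms of the curves $q=0$ and $q=1$. They are sections of $p:X\to\PP^1$, and $\rho$ fixes them pointwise. Orthogonal projection embeds $H_2(X)_\rho$ in the orthogonal complement of $H_2(X,\QQ)^\rho$. This gives it a $\rho$-invariant rational form $\langle\ ,\ \rangle$.

\begin{lemma}\label{lem:exact}
There is an exact sequence of torsion free $\ZZ[\rho]$-modules
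$$0\to H_2(X)_\rho\to H_2(X,E_2)_\rho\xrightarrow{\partial}H_1(E_2)\to0,$$
and $H_2(X)_\rho$ has rank at most $4$ over $\ZZ$.
\end{lemma}

\begin{proof}
The group $H_2(X,E_2)$ is an extension of $H_1(E_2)$ by $H_2(X)/\ZZ[E_2]$. It is torsion free because $E_2\cdot L_0=1$. Hence all three terms are torsion free. Exactness in the middle and on the right follows from $H_1(E_2)^\rho=0$. Injectivity on the left can be checked over $\QQ$, where it holds because $[E_2]$ is invariant.

At a singular point $y^3=ab$, the automorphism $\rho$ belongs to a connected torus of automorphisms, so it preserves both exceptional curves. The $16$ exceptional curves and the fibres of $p$ and $q$ thus give $18$ independent invariant classes, while $b_2(X)=22$.
\end{proof}

\subsection{The monodromy curve}\label{sub:C}
Put
$$t=\frac{1-x_1-x_2}{(1-x_1)(1-x_2)},\qquad u_0=1-x_1.$$
This identifies $\MM$ with $\{(t,u_0)\in\CC^2\mid t\ne0,1,\ u_0\ne0,1,1/t\}$. The inverse is
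\begin{equation}\label{eq:xu}
x_1=1-u_0,\qquad x_2=\frac{(1-t)u_0}{1-tu_0}.
\end{equation}
Let $C=C_t$ be the smooth projective curve of genus two defined by
$$w^3=u(1-u)^2(1-tu)^{-1},\qquad\rho:w\mapsto\omega w.$$
Let $P_0,P_1,P_t,P_\infty$ be its points over $u=0,1,1/t,\infty$. They are the fixed points of $\rho$. Let $C^\circ$ be their complement, and let $\Sigma$ be the set of three points over $u_0$. The form $w\,du/(u(1-u))$ has divisor $P_1+P_t$, and the function $w/(1-u)$ has divisor $P_0+P_\infty-P_1-P_t$. Hence
\begin{equation}\label{eq:K}
K_C\sim P_1+P_t\sim P_0+P_\infty.
\end{equation}

Conversely, let $\rho$ be an automorphism of order three of a curve of genus two, with rational quotient. Write the curve as $w^3=f(u)$ with $\rho^*w=\omega w$. By Hurwitz's formula there are four branch points. The orders of $f$ at these points are $\pm1$ modulo $3$, with sum $0$ modulo $3$, so each sign occurs twice. After a change of coordinates the curve is therefore some $C_t$. Either point with sign $+$ may be taken as $P_0$, and either point with sign $-$ as $P_1$.

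\subsection{A covering by a product of curves}\label{sub:prod}
Let $E$ be the elliptic curve $v^3=r(1-r)$, with $\rho:v\mapsto\omega v$. Let $\delta$ be a lift of the interval $0\le r\le1$, and put $\Delta=(1-\rho)\delta$. The complement of $\delta\cup\rho\delta\cup\rho^2\delta$ is a disc, so $H_1(E)=\ZZ[\rho]\Delta$. The holomorphic form $dr/v^2$ has eigenvalue $\omega$, and $\Im\omega>0$. It follows that
\begin{equation}\label{eq:E}
\Delta\cdot\rho\Delta=1,\quad\Delta\cdot\rho^2\Delta=-1,\quad
H^1(E)(\omega)=H^{1,0},\quad H^1(E)(\bar\omega)=H^{0,1}.
\end{equation}

Put $f_0=1-x_1p$, $f_1=f_0-x_2$ and $N=x_2r+f_1$. Choose $\kappa$ with $\kappa^3=-u_0^5(1-x_2)^2$.

\begin{lemma}\label{lem:lambda}
The formulas
$$p=\frac u{u-u_0},\qquad q=\frac{f_0r}N,\qquad y=\frac{\kappa(1-tu)wv}{(u-u_0)^2N}$$
define an unramified Galois covering $\lambda$ from $C^\circ\times E$ onto an open subset of $X$, with group generated by $\rho\times\rho^{-1}$. Both $\rho\times1$ and $1\times\rho$ induce $\rho$ on $X$. For $P\in\Sigma$, the map $\lambda$ sends $P\times E$ isomorphically onto $E_2$.
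\end{lemma}

\begin{proof}
Equation \eqref{eq:X} follows from
\begin{gather*}
q(1-q)(f_0-x_2q)=\frac{f_0^2f_1^2\,r(1-r)}{N^3},\qquad p(1-p)=\frac{-u_0u}{(u-u_0)^2},\\
f_0=\frac{u_0(u-1)}{u-u_0},\qquad f_1=\frac{u_0(1-x_2)(tu-1)}{u-u_0}.
\end{gather*}
For $u$ in $S=\PP^1-\{0,1,1/t,\infty\}$, the map $r\mapsto q$ is an automorphism of $\PP^1$; at $u=u_0$ it is the identity. The quotient of $C^\circ\times E$ by the free action of $\rho\times\rho^{-1}$, and the part of $X$ over $S$, are thus normal finite triple coverings of $S\times\PP^1$ with the same function field. So they are isomorphic. The other assertions are read off from the formulas.
\end{proof}

\section{Homology and periods of the monodromy curve}\label{sec:curve}

\subsection{Admissible bases}
Since $C/\langle\rho\rangle$ is rational, $H_1(C)$ is a $\ZZ[\rho]$-module. Its intersection form determines, and is determined by, the symmetric form
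$$s(\gamma,\gamma')=\gamma\cdot(\rho-\rho^2)\gamma'.$$
Let $l_1$ and $l_t$ be paths from $P_0$ to $P_1$ and $P_t$.

\begin{definition}
A $\ZZ[\rho]$-basis $\beta_1,\beta_2$ of $H_1(C)$ is \emph{unitary} if $\beta_1\cdot\beta_2=0$ and $\beta_i\cdot\rho\beta_j=U_{ij}$. It is \emph{admissible} if in addition
$$\beta_1\equiv-(1-\rho)l_1,\qquad\beta_2\equiv(1-\rho)l_t\pmod{(1-\rho)H_1(C)}.$$
\end{definition}

The first condition says that $\alpha_1=\rho\beta_2$, $\alpha_2=\rho\beta_1$, $\beta_1$, $\beta_2$ form a symplectic basis with $\beta_i\cdot\alpha_j=\delta_{ij}$. Equivalently,
\begin{equation}\label{eq:s}
s(m_1\beta_1+m_2\beta_2,\ n_1\beta_1+n_2\beta_2)=2\Re(mU\tr\bar n)\qquad(m,n\in\ZZ[\rho]^2).
\end{equation}
The second condition does not depend on the paths. In $J(C)=H_1(C,\mathbf R)/H_1(C)$ it reads
\begin{equation}\label{eq:level}
(1-\rho)^{-1}\beta_1=[P_0-P_1],\qquad(1-\rho)^{-1}\beta_2=[P_t-P_0].
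\end{equation}

\begin{lemma}\label{lem:basis}
\begin{enumerate}
\item An admissible basis exists.
\item Every unitary basis is admissible for one of the four labellings of the branch points allowed in \S\ref{sub:C}.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take $l_1,l_t$ to be lifts of simple arcs that avoid the other branch points and meet only at $0$, with distinct tangents there. Near $P_0$, the map $\rho$ is the rotation by $2\pi/3$. So we can choose the lifts to leave $P_0$ at angles $0$ and $\phi$ with $0<\phi<2\pi/3$. Put
$$\beta_1=(1-\rho^2)l_1,\qquad\beta_2=(1-\rho)l_t.$$
The congruences hold because $1+\rho\equiv-1$ modulo $1-\rho$.

The two ends of each arc have inverse monodromies, so a thin loop around the arc has three disjoint closed lifts. Up to sign they represent the classes $\rho^k\beta_i$. Hence $\beta_i\cdot\rho\beta_i=0$.

The cycles $\beta_1$ and $\rho^k\beta_2$ meet only at $P_0$. There $\beta_1$ has the sector $(0,4\pi/3)$ on its left and the sector $(4\pi/3,2\pi)$ on its right. The cycle $\beta_2$ stays on the left, so $\beta_1\cdot\beta_2=0$. The cycle $\rho\beta_2$ enters at the angle $\phi+4\pi/3$ and leaves at $\phi+2\pi/3$, so $\beta_1\cdot\rho\beta_2=1$. Then $\beta_2\cdot\rho\beta_1=\beta_1\cdot(1+\rho)\beta_2=1$. The four cycles $\alpha_i,\beta_i$ have a unimodular intersection matrix, and therefore form a basis.

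(2) A unitary basis differs from the basis in (1) by a matrix $g$ with $gU\tr\bar g=U$. Modulo $1-\rho$, this matrix preserves the quadratic form $m_1m_2$ on $\mathbf F_3^2$, so it is $\pm I$ or $\pm U$. Exchanging $P_1$ and $P_t$ transforms the pair of right hand sides in \eqref{eq:level} by $-U$. By \eqref{eq:K}, exchanging $P_0$ and $P_\infty$ transforms it by $U$. Thus the four labellings realize all four matrices.
\end{proof}

\subsection{The period matrix}
For $\eta\in\mathbf B$ and $\tau=\tau(\eta)$, put
$$\Lambda=\ZZ^2\tau+\ZZ^2,\qquad A_\eta=\CC^2/\Lambda,\qquad R=U\tau.$$
The columns $\tr(\eta,1)$ and $\tr(-\eta,1)$ are eigenvectors of $R$ with eigenvalues $\omega$ and $\bar\omega$. In particular $R^2+R+I=0$.

\begin{lemma}\label{lem:tau}
Let $\beta_1,\beta_2$ be a unitary basis, and let $\Psi$ be the row of holomorphic forms with $\int_{\beta_i}\Psi=e_i$. The period matrix, with rows $\int_{\alpha_i}\Psi$, equals $\tau(\eta)$ for a unique $\eta\in\mathbf B$. Moreover $\rho^*\Psi=\Psi R$. Thus $J(C)=A_\eta$, and the forms
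$$\psi_1=\Psi\tr(\eta,1),\qquad\psi_2=\Psi\tr(-\eta,1)$$
have eigenvalues $\omega$ and $\bar\omega$.
\end{lemma}

\begin{proof}
Let $\tau$ be the period matrix. Integration over $\beta_1,\beta_2$ gives $\rho^*\Psi=\Psi U\tau$. The matrix $U\tau$ has order three and does not have the eigenvalue $1$. It is not scalar, because $\Im\tau>0$. So it has trace $-1$ and determinant $1$. This means $\tau_{12}=-1/2$ and $\tau_{11}\tau_{22}=-3/4$. Finally $\Im\tau_{22}>0$ gives $\Re\eta>0$.
\end{proof}

\section{Relative homology of the K3 surface}\label{sec:hom}

We use the following facts from \cite{D}. The homology of a pair of complex algebraic varieties has a functorial mixed Hodge structure, compatible with cross products. A bijective morphism of rational mixed Hodge structures is an isomorphism. For the pair $(C,\Sigma)$ we have $F^2H^1=0$, and $F^1H^1$ is the space of holomorphic forms, acting by integration.

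\begin{proposition}\label{prop:Phi}
There is an isomorphism of $\ZZ[\rho]$-modules
$$\Phi:H_1(C,\Sigma)\to H_2(X,E_2)_\rho$$
such that $(1-\rho)\Phi(\gamma)=\lambda_*(\gamma\times\Delta)$ for every relative cycle $\gamma$ in $C^\circ$. It has the following properties.
\begin{enumerate}
\item It maps $H_1(C)$ onto $H_2(X)_\rho$, and there $\langle\Phi\gamma,\Phi\gamma'\rangle=\frac13s(\gamma,\gamma')$.
\item The spaces $F^2H^2(X,E_2)(\omega)$ and $F^1H^2(X,E_2)(\bar\omega)$ are lines. They have generators $\xi_1$ and $\xi_2$ with $\xi_j(\Phi\gamma)=\int_\gamma\psi_j$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Construction.} Let $\gamma$ be a $1$-chain in $C^\circ$ with boundary in $\Sigma$. The boundary of $\lambda(\gamma\times\delta)$ consists of $\lambda(\partial\gamma\times\delta)\subset E_2$ and of one chain in each of $L_0$ and $L_1$. These two chains are closed, because $\Sigma$ maps to a single point of each $L_i$. Since $L_i\simeq\PP^1$, we can cap them off inside $L_i$. We obtain a relative cycle $c(\gamma)$, which is an absolute cycle if $\gamma$ is closed. The caps are fixed by $\rho$, so
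$$(1-\rho)c(\gamma)=\lambda(\gamma\times\Delta).$$

Let $\Phi(\gamma)$ be the class of $c(\gamma)$. By Lemma \ref{lem:exact}, $1-\rho$ is injective on $H_2(X,E_2)_\rho$. Hence $\Phi$ is a well defined $\rho$-equivariant homomorphism on $H_1(C^\circ,\Sigma)$, and it kills invariant classes. In particular it kills small loops around the points $P_i$. So it descends to $H_1(C,\Sigma)$.

\emph{Proof of (1).} For closed $\gamma$, the class $\lambda_*(\gamma\times\Delta)$ lies in $(1-\rho)H_2(X)$, so it is orthogonal to the invariant classes. Using $(1-\rho)(1-\bar\rho)=3$, Lemma \ref{lem:lambda} and \eqref{eq:E}, we get
\begin{align*}
3\langle\Phi\gamma,\Phi\gamma'\rangle
&=\lambda_*(\gamma\times\Delta)\cdot\lambda_*(\gamma'\times\Delta)\\
&=-\sum_{k=0}^2(\gamma\cdot\rho^k\gamma')(\Delta\cdot\rho^{-k}\Delta)=s(\gamma,\gamma').
\end{align*}
The form $s$ is nondegenerate of rank $4$. By the rank bound of Lemma \ref{lem:exact}, the map $\Phi:H_1(C)\to H_2(X)_\rho$ is bijective over $\QQ$.

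Now let $c\in H_2(X)$, and write its class as $\Phi\gamma$ with $\gamma\in H_1(C,\QQ)$. Since $(\rho-\rho^2)(1-\rho)=-3\rho^2$, we have for all $\gamma'\in H_1(C)$
$$-\gamma\cdot\rho^2\gamma'=\langle\Phi\gamma,(1-\rho)\Phi\gamma'\rangle
=c\cdot\lambda_*(\gamma'\times\Delta)\in\ZZ.$$
By Poincar\'e duality on $C$, the class $\gamma$ is integral. This proves (1).

\emph{Bijectivity.} The quotient $H_1(C,\Sigma)/H_1(C)=\widetilde H_0(\Sigma)$ is freely generated over $\ZZ[\rho]$ by $P-\rho P$, for any $P\in\Sigma$. The map induced by $\Phi$ sends this element to $\lambda(P\times\Delta)$, which freely generates $H_1(E_2)$. So $\Phi$ is an isomorphism by (1) and Lemma \ref{lem:exact}.

\emph{Proof of (2).} The map $\lambda_*:H_1(C^\circ,\Sigma)\otimes H_1(E)\to H_2(X,E_2)_\rho$ is a morphism of mixed Hodge structures. It factors through the quotient $H_1(C,\Sigma)\otimes_{\ZZ[\rho]}H_1(E)$, on which we have just shown it to be bijective over $\QQ$. Dualizing, we obtain filtered isomorphisms
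$$H^2(X,E_2)(\nu)\simeq H^1(C,\Sigma)(\nu)\otimes H^1(E)(\nu)\qquad(\nu=\omega,\bar\omega).$$
By \eqref{eq:E}, the two spaces in (2) correspond to $\psi_1\otimes H^{1,0}(E)$ and $\psi_2\otimes H^{0,1}(E)$. Their generators take on $\Phi\gamma$ the values $\int_\gamma\psi_j$, up to nonzero constant factors.
\end{proof}

\section{Marked configurations and the period map}\label{sec:per}

\subsection{Markings}
Let $l$ be a path from $P_0$ to a point of $\Sigma$.

\begin{definition}
A \emph{marking} of $(x_1,x_2)\in\MM$ is a $\ZZ[\rho]$-basis $B_1,B_2,B_3$ of $H_2(X,E_2)_\rho$ with the following properties.
\begin{enumerate}
\item[(a)] $B_1,B_2$ is a basis of $H_2(X)_\rho$, in which $\langle m,n\rangle=\frac23\Re(mU\tr\bar n)$.
\item[(b)] Modulo $1-\rho$, the elements $B_1,B_2,B_3$ are the images under $\Phi$ of $-(1-\rho)l_1$, $(1-\rho)l_t$, $(1-\rho)l$.
\end{enumerate}
Markings that differ by a common factor $\rho^k$ are identified. The set of points of $\MM$ with a marking is $\MM_{mk}$.
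\end{definition}

Condition (b) depends neither on the paths nor on $\kappa$, since a change of $\kappa$ multiplies $\Phi$ by a power of $\rho$. The period of a marked configuration is
$$\per=(\eta,z_1,z_2)=\left(\frac{\xi_1(B_1)}{\xi_1(B_2)},\ \frac{\xi_1(B_3)}{\xi_1(B_2)},\ \frac{\xi_2(B_3)}{\xi_2(B_2)}\right).$$

\begin{remark}
These are the definitions of \cite[\S6]{MT}. There one also requires $\partial B_3=\Delta$ under an identification $E_2\simeq E$. This selects one of the three bases that we have identified. Product chains are written there in the opposite order, which changes at most the common sign of the $B_i$. Neither convention affects the period.
\end{remark}

Let $G(1-\rho)$ be the group of matrices
$$\begin{pmatrix}g&0\\b&1\end{pmatrix}\in GL_3(\ZZ[\rho]),\qquad gU\tr\bar g=U,$$
that are congruent to the identity modulo $1-\rho$. By the definition of a marking, this group acts transitively on the markings of a given point by change of basis. Read its entries in $\CC$ through $\rho\mapsto\omega$. Its action on $\DD$ is
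\begin{equation}\label{eq:action}
(\eta,z_1,z_2)\mapsto\left(\frac{g_{11}\eta+g_{12}}{g_{21}\eta+g_{22}},\
\frac{z_1+b_1\eta+b_2}{g_{21}\eta+g_{22}},\
\frac{z_2-\bar b_1\eta+\bar b_2}{-\bar g_{21}\eta+\bar g_{22}}\right).
\end{equation}

\subsection{Reduction to the curve}

\begin{proposition}\label{prop:per}
The markings of $(x_1,x_2)$ are exactly the triples
$$\Phi\beta_1,\quad\Phi\beta_2,\quad\Phi((1-\rho)l),$$
where $\beta_1,\beta_2$ is an admissible basis and $l$ is a path from $P_0$ to a point of $\Sigma$. In particular, markings exist. The map $\per:\MM_{mk}\to\DD$ is well defined and equivariant, and
$$\jmath\circ\per=\Big(\tau,\int_l\Psi\Big),$$
where $\tau$ is the period matrix of $C$ for this basis.
\end{proposition}

\begin{proof}
Write $B_i=\Phi\beta_i$. Since $\widetilde H_0(\Sigma)$ is free, we have
$$H_1(C)\cap(1-\rho)H_1(C,\Sigma)=(1-\rho)H_1(C).$$
By \eqref{eq:s} and Proposition \ref{prop:Phi}(1), the conditions on $B_1,B_2$ therefore say that $\beta_1,\beta_2$ is admissible.

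For a marking, $\partial\beta_3$ is a generator of $\widetilde H_0(\Sigma)$ congruent to $P-\rho P$, where $P\in\Sigma$. So it equals $\rho^k(P-\rho P)$ for some $k$. If $l$ ends at $\rho^kP$, then $\beta_3-(1-\rho)l\in(1-\rho)H_1(C)$, and adding a loop to $l$ makes this difference zero. Conversely, every triple in the statement is a basis satisfying (a) and (b).

Let $\eta$ be as in Lemma \ref{lem:tau}, and put $(\zeta_1,\zeta_2)=\int_l\Psi$. Proposition \ref{prop:Phi}(2) gives
$$\big(\xi_j(B_i)\big)=\begin{pmatrix}\eta&-\eta\\1&1\\
(1-\omega)(\zeta_2+\eta\zeta_1)&(1-\omega^2)(\zeta_2-\eta\zeta_1)\end{pmatrix}.$$
The last row is $(z_1,z_2)$, and solving for $\zeta$ gives \eqref{eq:j}. A change of marking multiplies the first column by the matrix of the change, and the second column by its conjugate. This is \eqref{eq:action}.
\end{proof}

\section{Theta functions and the inverse of the period map}\label{sec:theta}

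\subsection{The image of the period map}
For $a,b\in\QQ^2$, put
$$\vartheta_{a,b}(\tau,\zeta)=\sum_{n\in\ZZ^2}\exp\big(\pi i(n+a)\tau\tr(n+a)+2\pi i(n+a)\tr(\zeta+b)\big).$$
We usually omit $\tau=\tau(\eta)$. Completing the square gives, for $c,d\in\QQ^2$,
\begin{equation}\label{eq:shift}
\vartheta_{a,b}(\zeta+c\tau+d)=\exp\big(-\pi ic\tau\tr c-2\pi ic\tr(\zeta+b+d)\big)\,\vartheta_{a+c,b+d}(\zeta).
\end{equation}
Let $\Theta\subset A_\eta$ be the divisor of $\vartheta_{0,0}$. For $m\in\ZZ^2$, put
$$\vartheta_{[m]}=\vartheta_{-mU/3,\,m/3},\qquad\eps_m=\tfrac13m(I-R)\in A_\eta.$$
The divisor of $\vartheta_{[m]}$ is $\Theta-\eps_m$. The series and \eqref{eq:shift} show that the cubes $\vartheta_{[m]}^3$ depend only on $m$ modulo $3$ and have a common factor of automorphy. They also show that $\vartheta_{[-m]}(\zeta)=\vartheta_{[m]}(-\zeta)$. The hypersurface $V$ is given by $\vartheta_{[1,2]}(\zeta)=0$.

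\begin{theorem}\label{th:image}
The image of $\per$ is
$$V^\circ=\{(\eta,z)\in V\mid\vartheta_{0,0}(\tau,0)\ne0,\ \ \zeta(I-U\tau)\notin\ZZ^2\tau+\ZZ^2\}.$$
It is open and dense in $V$.
\end{theorem}

We use three classical facts on principally polarized abelian surfaces; see \cite[Chapters 2--4 and 11]{BL}, and \cite{W} for the third.
\begin{enumerate}
\item[(T1)] We have $-\Theta=\Theta$ and $\Theta^2=2$, and no nonzero translation preserves $\Theta$. It is the only effective divisor of its line bundle. By the Appell--Humbert theorem, this bundle is determined by the alternating form $a\tr b'-b\tr a'$ and the semicharacter $(-1)^{a\tr b}$, where elements of $\Lambda$ are written as $a\tau+b$.
\item[(T2)] (Riemann) If $\tau$ is a normalized period matrix of a curve of genus two, the Abel--Jacobi map embeds the curve as a translate of $\Theta$.
\item[(T3)] (Weil) Either $\Theta$ is a smooth curve of genus two, whose inclusion identifies $A_\eta$ with its polarized Jacobian, or $\Theta$ consists of two elliptic curves meeting in one point.
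\end{enumerate}

\begin{lemma}\label{lem:sym}
For every $\eta\in\mathbf B$, the maps $\zeta\mapsto\zeta R$ and $\zeta\mapsto\zeta D$ are automorphisms of $A_\eta$ that preserve $\Theta$.
\end{lemma}

\begin{proof}
From $R^2+R+I=0$ we get $\tau R=-\tau-U$. So $R$ acts on $\Lambda$ by
$$(a,b)\mapsto(bU-a,\,-aU).$$
This preserves the alternating form and changes $a\tr b$ to $2a_1a_2-a\tr b$. By (T1), $R$ preserves $\Theta$.

We have $D\tau D=\tau+U$, so $\Lambda D=\Lambda$. Since $nU\tr n$ is even, the substitution $n\mapsto nD$ in the series gives $\vartheta_{0,0}(\zeta D)=\vartheta_{0,0}(\zeta)$.
\end{proof}

The vectors $e_1,e_2$ form a $\ZZ[R]$-basis of $\Lambda$, and $\eps_m=-m(I-R)^{-1}$ in $A_\eta$. So $m\mapsto\eps_m$ identifies $\mathbf F_3^2$ with the group of fixed points of $R$.

Given an admissible basis, we identify $C$ with its image in $A_\eta$ under $P\mapsto\int_{P_0}^P\Psi$. Then $\rho$ is the restriction of $R$. By \eqref{eq:level} and \eqref{eq:K},
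\begin{equation}\label{eq:points}
P_0=0,\qquad P_1=\eps_{(1,0)},\qquad P_t=\eps_{(0,2)},\qquad P_\infty=\eps_{(1,2)}.
\end{equation}

\begin{lemma}\label{lem:position}
For an admissible basis, $C=\Theta-\eps_{(1,2)}$.
\end{lemma}

\begin{proof}
By (T2), $C=\Theta+e$ for some $e$, which is unique by (T1). Both $C$ and $\Theta$ are invariant under $R$. So $eR=e$, and hence $3e=0$. Therefore
$$-C=\Theta-e=C+e.$$
On the other hand, a point of $C$ and its hyperelliptic conjugate have sum $P_0+P_\infty=\eps_{(1,2)}$ by \eqref{eq:K}. Thus $-C=C-\eps_{(1,2)}$, and $e=-\eps_{(1,2)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:image}]
Let $(\eta,z)$ be a period. By Proposition \ref{prop:per}, $\zeta$ represents a point of $\Sigma\subset C$. This point is not fixed by $R$, and $\vartheta_{[1,2]}(\zeta)=0$ by Lemma \ref{lem:position}. The fixed point $-\eps_{(1,2)}=\eps_{(2,1)}$ does not occur in \eqref{eq:points}, so it does not lie on $C$. Hence $0\notin\Theta$, and $(\eta,z)\in V^\circ$.

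Conversely, let $(\eta,z)\in V^\circ$. If $\Theta$ were reducible, its only singular point would be fixed by $-1$ and by $R$. That point would be killed by $2$ and by $3$, contrary to $0\notin\Theta$. By (T3), $\Theta$ is a smooth curve with Jacobian $A_\eta$.

The automorphism $R$ of $\Theta$ fixes no nonzero holomorphic form, so its quotient is rational. By \S\ref{sub:C}, the pair $(\Theta,R)$ is isomorphic to some $(C_t,\rho)$. The basis $e_1,e_2$ of $H_1(\Theta)=\Lambda$ is unitary with period matrix $\tau$, because $e_2R$ and $e_1R$ are the rows of $\tau$. By Lemma \ref{lem:basis}(2), we may choose the labelling so that it is admissible.

Since $\vartheta_{[1,2]}(\zeta)=0$, Lemma \ref{lem:position} gives $\zeta=\int_l\Psi$ for a path $l$ from $P_0$ to some $P\in C_t$. By assumption $P$ is not fixed by $\rho$. So $(t,u(P))$ is a point of $\MM$. By Proposition \ref{prop:per} and the injectivity of $\jmath$, it has a marking with period $(\eta,z)$.

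Finally, $V$ has pure dimension two, and its fibres over $\mathbf B$ are curves. The function $\vartheta_{0,0}(\tau(\eta),0)$ is nonzero at periods, so its zeros are discrete. Thus $V-V^\circ$ is a closed analytic set of dimension at most one.
\end{proof}

\subsection{The inverse of the period map}
Put
$$\iota(\zeta)=\zeta D+\Big(0,\frac{\sqrt{-3}}3\eta\Big).$$

\begin{theorem}\label{th:inverse}
Let $(\eta,z)$ be the period of a marking of $(x_1,x_2)$, and let $(\tau,\zeta)=\jmath(\eta,z)$. Then
\begin{equation}\label{eq:inverse}
x_1=\frac{\vartheta^3_{(-1,0,0,1)/3}(\tau,\zeta)}{\vartheta^3_{(-2,0,0,2)/3}(\tau,\zeta)},\qquad
x_2=\frac{\vartheta^3_{(-1,0,0,1)/3}(\tau,\iota(\zeta))}{\vartheta^3_{(-2,0,0,2)/3}(\tau,\iota(\zeta))},
\end{equation}
and none of the four theta values is zero. The period map induces a biholomorphic map
$$\MM\xrightarrow{\ \simeq\ }V^\circ/G(1-\rho),$$
whose inverse is given by \eqref{eq:inverse}.
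\end{theorem}

\begin{proof}
The quotient in \eqref{eq:inverse} is the meromorphic function $h=\vartheta_{[0,1]}^3/\vartheta_{[0,2]}^3$ on $A_\eta$. We determine its restriction to $C$.

By Lemma \ref{lem:position}, $\Theta=-\Theta=-C-\eps_{(1,2)}$. So $\vartheta_{[m]}$ vanishes at $P\in C$ if and only if
$$P+Q=-\eps_{m+(1,2)}\quad\text{for some }Q\in C.$$
By \eqref{eq:points}, the right hand side is $2P_1$ for $m=(0,1)$, and $P_1+P_\infty$ for $m=(0,2)$. Neither sum equals $\eps_{(1,2)}$, so neither divisor is canonical. By Riemann--Roch, each is the only effective divisor in its class. This determines the two zero sets on $C$. Each has total multiplicity $\Theta^2=2$, so the divisors of zeros are $2P_1$ and $P_1+P_\infty$.

Thus $h|_C$ has divisor $3P_1-3P_\infty$. Moreover $h(P_0)=h(0)=1$, because $(0,2)\equiv-(0,1)$ modulo $3$. Therefore
\begin{equation}\label{eq:h}
h|_C=1-u.
\end{equation}

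In $A_\eta$ we have $\eps_{(1,0)}=(0,\sqrt{-3}\,\eta/3)$ and $\eps_{(0,1)}=(\sqrt{-3}\,\eta^{-1}/3,0)$. Hence
$$\iota(\eps_{(m_1,m_2)})=\eps_{(1-m_1,m_2)}.$$
In particular $\iota$ fixes $\eps_{(2,1)}$. By Lemma \ref{lem:sym}, it preserves $C=\Theta+\eps_{(2,1)}$. By \eqref{eq:points}, it exchanges $P_0$ with $P_1$, and $P_t$ with $P_\infty$. So $h\circ\iota|_C$ has divisor $3P_0-3P_t$ and takes the value $1$ at $P_1$. Therefore
$$h\circ\iota|_C=\frac{(1-t)u}{1-tu}.$$
Evaluate both functions at the point $\zeta\in\Sigma$, where $u=u_0$. By \eqref{eq:xu} we obtain \eqref{eq:inverse}. Neither $\zeta$ nor $\iota(\zeta)$ is a branch point, so the four theta values are nonzero.

By Theorem \ref{th:image}, the formulas \eqref{eq:inverse} now define a holomorphic map $\sigma:V^\circ\to\MM$, and $\sigma\circ\per$ is the map that forgets the marking. The map $\per$ is equivariant and onto $V^\circ$, and $G(1-\rho)$ is transitive on the markings of each point. So the fibres of $\sigma$ are exactly the orbits. As $(x_1,x_2)$ varies in a small open set, we can transport $\beta_1,\beta_2$ and $l$, and then $\tau$ and $\int_l\Psi$ vary holomorphically. Hence the inverse of the bijection $V^\circ/G(1-\rho)\to\MM$ is holomorphic as well.
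\end{proof}

\begin{remark}
Evaluating \eqref{eq:h} at $P_t=\eps_{(0,2)}$ with the help of \eqref{eq:shift} gives
$$\frac1t=1-\frac{\vartheta_{[0,0]}^3(\tau,0)}{\vartheta_{[0,1]}^3(\tau,0)}.$$
Together with \eqref{eq:h}, this is \cite[Theorem 7.4]{MT}.
\end{remark}

\end{document}
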